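\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{introtheorem}{Theorem}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{se}[thm]{}
\newtheorem*{remark*}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\nm}{|\cdot|}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Recognition of Galois groups]{$L$-series, Weil Groups\\ and the Recognition of Galois Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

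\begin{abstract}
Anabelian geometry shows that a global field is determined by its Galois group, but does not say which groups occur. We prove that a profinite group with a family of closed subgroups is a Galois group over a global field, with its decomposition groups, if and only if it lifts to a locally compact group whose $L$-series have the analytic properties found by Hecke and Tate. No field and no addition are given in advance, norms of primes are arbitrary real numbers, and the gamma factors have no prescribed shape.

The first part treats one abelian layer. From a group of Euler products with functional equations and enough tame characters, we construct a global field of which they are Hecke $L$-series. The addition comes from the root numbers. The second part shows that group-theoretical transfer maps join these fields into a Galois extension.
\end{abstract}

\maketitle
\tableofcontents

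\section*{Introduction}

Can one recognize a Galois group over a global field from its $L$-series, without being told that there is a field? Earlier work gives uniqueness theorems (marked \textbf{U}) and existence theorems (marked \textbf{E}).
\begin{enumerate}
\item[\textbf{(U1)}] The \textbf{absolute Galois group} determines a global field, by Neukirch and Uchida (\cite{NSW}, Chapter XII). For number fields the $3$-step solvable quotient suffices (Sa\"idi and Tamagawa \cite{ST}), and Hoshi \cite{Hoshi} gave a procedure that recovers the field from the group.
\item[\textbf{(U2)}] The \textbf{group of abelian $L$-series} determines a global field (Cornelissen and Marcolli \cite{CM}, and with de Smit, Li and Smit \cite{CSLMS}). A number field is also determined by its Bost--Connes algebra (Kubota and Takeishi \cite{KT}). Zheng \cite{Zheng} gave a procedure that recovers a number field from its $L$-series, as asked for in \cite{CM}.
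\end{enumerate}
In these results the input is assumed to come from a global field. On the other side:
\begin{enumerate}
\item[\textbf{(E1)}] The \textbf{product formula} characterizes global fields among valued fields (Artin and Whaples \cite{AW}; for an adelic version see Iwasawa \cite{Iwasawa}). Here addition is part of the data.
\item[\textbf{(E2)}] \textbf{Converse theorems} recognize $L$-series by their functional equations (Hamburger \cite{Hamburger}, Weil \cite{WeilC}, Booker \cite{Booker}), and lattices by their summation formulas (Kahane and Mandelbrojt \cite{KM}, C\'ordoba \cite{Cordoba}). Here the base field, or an ambient Euclidean space, is part of the data.
\end{enumerate}

We prove the existence theorem that corresponds to \textbf{(U1)} and \textbf{(U2)}. To write down $L$-series, one only needs abelian groups $H_v$ with norms, and a discrete subgroup $\Gamma$ of their restricted product $H$. Each character of $C=H/\Gamma$ then has an Euler product. We speak of a \emph{Hecke system} if the norm on $C$ is proper and
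\begin{enumerate}
\item[(L1)] the Euler products continue across the critical strip, with only the expected pole;
\item[(L2)] they satisfy functional equations whose constants are products of local factors $\gamma_v$;
\item[(L3)] some sequence of primes, of norms $q$, carries at least $(1-o(1))q$ tame characters each, and these separate the elements of $\Gamma$.
\end{enumerate}
The exact conditions are in Section \ref{defs}. They are stated in terms of groups and complex functions only.

Now let $G$ be a profinite group with closed subgroups $G_v$. A \emph{Hecke lift} consists of locally compact groups $W_v\to W$ with a norm, mapping densely to $G_v\subseteq G$, such that for each open subgroup of $G$ the abelianized preimages form a Hecke system (Section \ref{lifts}).

\begin{introtheorem}\label{main}
Let $G$ be a profinite group and $(G_v)$ a countable family of closed subgroups. The following are equivalent:
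\begin{enumerate}
\item[\textup{(i)}] \textup{[Galois group]} there are a global field $\bK$, with places indexed by the $v$, a Galois extension $\Omega/\bK$, and an isomorphism $G\cong\Gal(\Omega/\bK)$ that takes each $G_v$ to a decomposition group at $v$;
\item[\textup{(ii)}] \textup{[Functional equations]} $(G,(G_v))$ has a Hecke lift.
\end{enumerate}
Given a Hecke lift, one can choose $\Omega/\bK$ so that all $L$-series of the lift are Hecke $L$-series of intermediate fields, up to finitely many Euler factors.
\end{introtheorem}

Thus the absolute Galois groups of $\Q$ and $\mathbb{F}_p(t)$ are the universal solutions of a problem about functional equations: every other solution is a quotient of an open subgroup of one of them. For finite $G$, the theorem is a criterion for a prescribed, possibly non-abelian, decomposition law to be realized by a number field (Corollary \ref{overQ}).

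The fields are supplied by the next result.

\begin{introtheorem}\label{main2}
For every Hecke system $(H,\Gamma)$ there is a global field $\bK$, with the same set of places and with $\bK^*$ a subgroup of finite index in $\Gamma$, such that:
\begin{enumerate}
\item[\textup{(a)}] \textup{[Ideles]} the maps $\bK^*\to H_v$ extend to continuous norm-preserving homomorphisms $\iota_v\colon\bK_v^*\to H_v$, almost all surjective, which induce a surjection $\iota\colon\A_\bK^*/\bK^*\to C$;
\item[\textup{(b)}] \textup{[$L$-series]} outside a fixed finite set of places, $L(\chi)$ is the Hecke $L$-series of $\chi\circ\iota$;
\item[\textup{(c)}] \textup{[Local factors]} for a non-trivial character $\Psi$ of $\A_\bK/\bK$, there are $a\in\Gamma$ and constants $c_v$ with
$$\gamma_v(\chi)=c_v\,\chi(a)\,\gamma(\chi\circ\iota_v,\Psi_v),$$
where the last factor is that of Tate.
\end{enumerate}
\end{introtheorem}

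In particular, the axioms force almost all norms to be prime powers, and they force Euler's gamma function to appear at every non-discrete place. We can also identify the group $W$, when none of the idele class groups has been replaced by a proper quotient.

\begin{introtheorem}\label{main3}
Suppose that the maps $\iota$ are injective for all systems of a Hecke lift $W$. Let $N\subseteq W$ be the preimage of an open normal subgroup of $G$, with fixed field $\bL$. Then $W/\overline{[N,N]}$ is an extension of $\Gal(\bL/\bK)$ by $\A_\bL^*/\bL^*$ whose class generates $H^2(\Gal(\bL/\bK),\A_\bL^*/\bL^*)$. That is, it is the relative Weil group, up to multiplying the fundamental class by an integer prime to $[\bL:\bK]$.
\end{introtheorem}

Here is the plan of the proofs. The functional equations give a summation formula, even though there is no additive group. The root numbers at a tame prime define a function $\psi$, which in a true field would be an additive character. Positivity in the summation formula shows that $\psi$ is asymptotically of modulus one. Products of such functions over distant primes then accumulate on a compact group $T$, and $\Gamma$ embeds in the dual of $T$. This dual is a ring. A second use of positivity, combined with Ramsey's theorem, finds a field in it and shows that the norms are absolute values. Then \textbf{(E1)} applies. For Theorem \ref{main}, we compare the functions $\psi$ at split primes to see that transfer maps are additive.

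\begin{remark*}[Sources of the method]
The summation formula is obtained by reading Tate's thesis \cite{Tate} backwards, as is usual in converse theorems. The formula for $\psi$ is the classical expansion of an additive character in Gauss sums. Lemma \ref{cliques} adapts Hoffman's analysis of large cliques in graphs with bounded least eigenvalue \cite{Hoffman}, and is close to Cohen's idempotent theorem \cite{Cohen}.
\end{remark*}

\begin{remark*}[The adele class space]
The pair $(H,\Gamma)$ suffices to form an adele class space as a multiplicative object. Connes and Consani \cite{CC} recover a global field from this space once its multivalued addition is given. Theorem \ref{main2} says that the functional equations already contain the addition.
\end{remark*}

\section*{Table of notations}

\begin{footnotesize}
\noindent $H_v,\ U_v,\ q_v$ \dotfill local group, kernel of its norm, norm of the place\\
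$H,\ \Gamma,\ C$ \dotfill restricted product, discrete subgroup, quotient\\
$S,\ P$ \dotfill finite set of exceptional places, infinite set of auxiliary places\\
$\chi^\vee$ \dotfill the quasi-character $\chi^{-1}\nm$\\
$\gamma_v,\ \omega(\eta)$ \dotfill local factor, local root number\\
$\hat f,\ \psi_w$ \dotfill transform of a test function, kernel at a tame place\\
$T,\ A$ \dotfill compact group of limits of twists, its Pontrjagin dual\\
$\one_Y,\ \delta_0$ \dotfill indicator functions of $Y$ and of $\{0\}$
\end{footnotesize}

\part{GLOBAL FIELDS FROM FUNCTIONAL EQUATIONS}

\section{Hecke systems}\label{defs}

All locally compact groups are second countable, and homomorphisms between them are continuous. We fix a number $0<\delta<1/2$.

\begin{df}
A \emph{place} $v$ is a locally compact abelian group $H_v$ with a non-trivial proper homomorphism $\nm_v\colon H_v\to\R_{>0}$. The kernel $U_v$ is compact. The image is $\R_{>0}$, or $q_v^{\Z}$ for a real number $q_v>1$; in the second case $v$ is \emph{discrete}. We adjoin to $H_v$ a point $0$, the limit of $x$ as $|x|_v\to0$.

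Every quasi-character of $H_v$ is $\chi=\eta\nm_v^s$ with $\eta$ unitary, and we put $\re\chi=\re s$. It is \emph{ramified} if it is non-trivial on $U_v$.
\end{df}

\begin{df}
A \emph{local factor} at $v$ is a function $\gamma_v$ of the quasi-characters with $-\delta<\re\chi<1+\delta$ such that each $s\mapsto\gamma_v(\eta\nm_v^s)$ is meromorphic and not identically zero. It has a simple pole at $\chi=\nm_v$ and no other pole, and away from the pole it has polynomial growth on closed vertical substrips.

The factor is \emph{standard} if $v$ is discrete and
$$\gamma_v(\nm_v^s)=\frac{1-q_v^{-s}}{1-q_v^{s-1}},\qquad \gamma_v(\eta\nm_v^s)=\omega(\eta)\,q_v^{n(\eta)(1/2-s)}$$
for ramified unitary $\eta$. Here the $n(\eta)\ge1$ are arbitrary integers, and the $\omega(\eta)$ are arbitrary numbers of modulus one. For a standard factor, an open subgroup $U^1\subseteq U_v$ is \emph{tame} if $n(\eta)=1$ for every ramified $\eta$ that is trivial on $U^1$.
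\end{df}

\begin{df}
An \emph{idelic system} consists of a countably infinite family of places, a finite non-empty subset $S$ containing the non-discrete ones, and a discrete subgroup $\Gamma$ of the restricted product $H$ of the $H_v$ with respect to the $U_v$. We require that $\nm=\prod\nm_v$ is trivial on $\Gamma$ and proper on $C=H/\Gamma$. For a quasi-character $\chi$ of $C$, put
$$L(\chi)=\prod_{\substack{v\notin S\\ \chi_v\text{ unramified}}}(1-\chi_v(\pi_v))^{-1},\qquad \zeta(s)=L(\nm^s),$$
where $|\pi_v|_v=q_v^{-1}$.
\end{df}

\begin{df}\label{hecke}
A \emph{Hecke system} is an idelic system with local factors $\gamma_v$, standard outside $S$, and with the following properties.
\begin{enumerate}
\item[(L1)] The product $\zeta(s)$ converges for $s>1$. For unitary $\chi$, the function $L(\chi\nm^s)$ continues meromorphically to $\re s>-\delta$. It has a simple pole where $\chi\nm^s=\nm$ and no other pole, and away from the pole it has polynomial growth on closed vertical strips.
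\item[(L2)] For $-\delta<\re\chi<1+\delta$ we have
$$L(\chi)=L(\chi^\vee)\prod\gamma_v(\chi_v),$$
where the product runs over $S$ and the places at which $\chi$ ramifies.
\item[(L3)] There is an infinite set $P$ of \emph{auxiliary} places outside $S$, with tame subgroups $U^1_w$ of index $m_w$ in $U_w$, such that
$$\liminf_{w\in P}m_w/q_w\ge1,$$
and each $z\ne1$ in $\Gamma$ lies in $U_w^1$ for only finitely many $w\in P$.
\end{enumerate}
\end{df}

No uniformity in $\chi$ is required. Note that $q_v\to\infty$ by (L1). Adding finitely many places to $S$ preserves all the conditions.

\begin{se}\label{classical}
For a global field $\bK$, the pair $(\A_\bK^*,\bK^*)$ is a Hecke system. Take Tate's factors $\gamma(\chi,\Psi_v)$ for a non-trivial character $\Psi$ of $\A_\bK/\bK$ and the self-dual measures, and take $S$ large enough. Then (L1) and (L2) are the theorem of Hecke and Tate (\cite{Tate}; \cite{BNT}, Chapter VII). In (L3) one may use any infinite set of places outside $S$, with $U_w^1$ the principal units.
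\end{se}

For the rest of Part 1 we fix a Hecke system.

\section{Local transforms and a summation formula}

\begin{se}
Give $H_v$ the Haar measure built from the probability measure on $U_v$ and from $dt/t$, or counting measure, on the value group. Write $Z(f,\chi)=\int f\chi$. A \emph{test function} at $v$ is a finite linear combination of functions $\bar\eta(x)g(|x|)$, with $\eta$ unitary and $g\in C_c^\infty(\R_{>0})$. For $v\notin S$ we also allow the functions $\one_{|x|\le q_v^j}$. Every test function is a linear combination of non-negative ones.

We define the transform $\hat f$ by
\begin{equation}\label{localfe}
Z(\hat f,\chi^\vee)=\gamma_v(\chi)Z(f,\chi).
\end{equation}
Explicitly, if $f=\bar\eta\, g(\nm)$, then $\hat f=\eta\, g^*(\nm)$, where $g^*$ is the inverse Mellin transform of $\gamma_v(\eta\nm^{1-s})Z(f,\eta\nm^{1-s})$ on $0<\re s<1+\delta$. For $v\notin S$, with $q=q_v$ and $\eta$ ramified of exponent $n=n(\eta)$, the transform is
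\begin{equation}\label{explicit}
\one_{|x|\le q^j}\mapsto q^j\one_{|x|\le q^{-j}},\qquad
\bar\eta\one_{|x|=q^j}\mapsto\omega(\eta)q^{j-n/2}\eta\one_{|x|=q^{n-j}}.
\end{equation}
\end{se}

\begin{lem}\label{local}
Let $f$ be a test function at $v$.
\begin{enumerate}
\item[\textup{(i)}] $\hat f$ is continuous on $H_v\cup\{0\}$, and is $O(|x|^{-\sigma})$ for all $0<\sigma<1+\delta$.
\item[\textup{(ii)}] $\hat f(0)=\lambda_vZ(f,\nm)$ for a constant $\lambda_v\ne0$, equal to $1-q_v^{-1}$ if $v\notin S$.
\item[\textup{(iii)}] For $h\in H_v$, the transform of $|h|^{-1}f(h^{-1}x)$ is $\hat f(hx)$.
\item[\textup{(iv)}] For every unitary $\eta$, some transform has the form $\eta\,g^*(\nm)$ with $g^*(1)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For the decay, take the Mellin integral on $\re s=\sigma$. For the behaviour at $0$, move it to $\re s=-\delta/2$. (If $v$ is discrete, integrate over one period.) The only pole crossed is that of $\gamma_v$ at $\nm$. Together with \eqref{explicit}, this gives (i) and (ii). Statement (iii) follows from \eqref{localfe}. Statement (iv) follows from (iii), since $\gamma_v(\eta\nm^s)$ is not identically zero.
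\end{proof}

A \emph{global test function} is a product $f=\prod f_v$ with $f_v=\one_{|x|\le1}$ for almost all $v$. We put $\hat f=\prod\hat f_v$, and write $f\ge0$ if all $f_v\ge0$. Fix $1<\sigma<1+\delta$.

\begin{prop}\label{poisson}
For every global test function $f$,
\begin{equation}\label{decay}
\sum_{z\in\Gamma}|\hat f(hz)|=O_f(|h|^{-\sigma})\qquad(h\in H).
\end{equation}
There is a constant $b\ne0$, independent of $f$, such that
\begin{equation}\label{sum}
\sum_{z\in\Gamma}f(z)=b\hat f(0)+\sum_{z\in\Gamma}\hat f(z).
\end{equation}
If $f\ge0$ is non-zero, then $b\hat f(0)>0$.
\end{prop}

\begin{proof}
Choose $\sigma<\sigma'<1+\delta$. Both $|f|$ and $|\hat f|$ are bounded by a multiple of
$$g(x)=\prod_{v\in S}\min(1,|x_v|^{-\sigma'})\prod_{v\notin S}\one_{|x_v|\le r_v},$$
with $r_v=1$ for almost all $v$. Let $V$ be a small compact neighbourhood of $1$ in $H$. Its $\Gamma$-translates are disjoint, and translation by $V$ changes $g$ by a bounded factor. Hence
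$$|h|^\sigma\sum_zg(hz)\ll\int_Hg\,\nm^\sigma,$$
which is finite by (L1). This proves \eqref{decay}. It also shows that $\theta_f(h)=\sum_z f(hz)$ and $\theta_{\hat f}$ are continuous on $C$.

Let $\chi$ be a unitary character of $C$. On $\re s=\sigma$ we have
$$\int_C\theta_f\,\chi\nm^s=Z(f,\chi\nm^s).$$
This is $L(\chi\nm^s)$ times finitely many entire functions that are bounded on vertical strips. By (L2) and \eqref{localfe}, its continuation to $\re s=1-\sigma$ equals
$$Z(\hat f,\chi^{-1}\nm^{1-s})=\int_C|h|^{-1}\theta_{\hat f}(h^{-1})\chi(h)|h|^s\,dh.$$

Apply Mellin inversion on the closed subgroup $|C|$ of $\R_{>0}$, and move the contour from $\sigma$ to $1-\sigma$. If $|C|$ is discrete, the integrand is periodic. Otherwise $|C|$ is uncountable, so some place is non-discrete, and its factor decays rapidly on vertical strips. In both cases the shift is justified.

It follows that on the compact group $C^1=\ker\nm$, the function $\theta_f(h)-\theta_{\hat f}(h^{-1})$ has no non-trivial Fourier coefficient. Its mean is a fixed positive multiple of
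$$\operatorname*{Res}_{s=1}Z(f,\nm^s)=\operatorname*{Res}_{s=1}\zeta(s)\prod_{v\in S}Z(f_v,\nm)\prod_{v\notin S}(1-q_v^{-1})Z(f_v,\nm).$$
The residue of $\zeta$ is positive. Now use Lemma \ref{local}(ii) and put $h=1$.
\end{proof}

\section{From root numbers to a compact group}

\begin{se}\label{kernel}
Let $w\notin S$, put $q=q_w$, and let $U^1$ be a tame subgroup of index $m$. Define $\psi_w(y)=1$ for $|y|\le1$ and $\psi_w(y)=0$ for $|y|>q$. For $|y|=q$, define
$$\psi_w(y)=\frac1{q-1}\Big(-1+\sqrt q\sum_\eta\omega(\eta)\eta(y)\Big).$$
Here $\eta$ runs through one unitary extension to $H_w$ of each non-trivial character of $U_w/U^1$.

Let $|x|=q$. Expanding in characters and using \eqref{explicit}, we see that
\begin{equation}\label{ball}
y\mapsto\psi_w(xy)\quad\text{is the transform of}\quad \tfrac m{q-1}\one_{xU^1}\ge0.
\end{equation}
If $x$ is uniformly distributed on $\{|x|=q\}$ and $z,z'\in U_w$, orthogonality of characters gives
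\begin{equation}\label{moments}
\mathbb E\,\psi_w(xz)=\frac{-1}{q-1},\qquad
\mathbb E\,\psi_w(xz)\overline{\psi_w(xz')}=\frac{1-q+qm\one_{U^1}(z/z')}{(q-1)^2}.
\end{equation}
For $w\in P$ we always use $U^1=U^1_w$.
\end{se}

\begin{df}
Put $\Gamma_0=\Gamma\cup\{0\}$, a countable set. For a bounded function $t$ on $\Gamma_0$, let
$$\Phi(t,f)=b\hat f(0)t_0+\sum_{z\in\Gamma}\hat f(z)t_z.$$
We call $t$ \emph{positive} if $\Phi(t,f)\ge0$ for all $f\ge0$. A \emph{twist} at a finite set $E\subset P$ is a function
$$t_z=\prod_{w\in E}\psi_w(x_wz),\qquad |x_w|_w=q_w.$$
\end{df}

If $t$ is a twist at $E$, and $f\ge0$ has $f_w=\one_{|x|\le1}$ for $w\in E$, then $\Phi(t,f)\ge0$ by \eqref{sum} and \eqref{ball}. Say that a sequence of twists \emph{escapes} if each place belongs to only finitely many of the sets $E$. By dominated convergence, a pointwise limit of uniformly bounded positive multiples of escaping twists is positive.

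\begin{lem}\label{sup}
The numbers $\mu_w=\max|\psi_w|$ tend to $1$ along $P$.
\end{lem}

\begin{proof}
We have $\mu_w\ge1$. If the lemma fails, there are escaping twists $t^{(n)}$ with
$$|t^{(n)}_1|=\sup_z|t^{(n)}_z|=\prod_{w\in E_n}\mu_w\longrightarrow\infty.$$
Divide by this number and pass to a subsequence. The limit $\tau$ is positive, with $|\tau|\le1$, $|\tau_1|=1$ and $\tau_0=0$.

Let $f\ge0$, and choose $u\notin S$ with $f_u=\one_{|x|\le1}$. Let $f^{(j)}$ be obtained by replacing $f_u$ with $\one_{|x|\le q_u^j}$, where $j\geq 1$. Then $f^{(j)}-f\ge0$, so \eqref{explicit} and \eqref{decay} give
$$0\le\Phi(\tau,f)\le\Phi(\tau,f^{(j)})=O(q_u^{j(1-\sigma)}).$$
Thus $\Phi(\tau,f)=0$. By linearity this holds for all global test functions.

Choose $f$ with $\hat f(1)\ne0$. By \eqref{explicit}, $\one_{U_w^1}$ is a transform. Using it as the factor at $w$, we find
$$\sum_{z\in\Gamma,\ z_w\in U^1_w}\hat f(z)\tau_z=0$$
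for almost all $w\in P$. By (L3) and dominated convergence, the sum tends to $\hat f(1)\tau_1\neq0$. This is a contradiction.
\end{proof}

\begin{df}
Let $T$ be the set of $t\in(S^1)^{\Gamma_0}$ that are pointwise limits of escaping twists $t^{(n)}$ with $\sup_z|t_z^{(n)}|\to1$.
\end{df}

\begin{prop}\label{group}
The set $T$ is a compact group of positive functions. Its dual $A$ is a commutative ring. The map that sends $z$ to the character $t\mapsto t_z$ identifies $\Gamma$ with a subgroup of $A^*$, and $A\neq 0$.
\end{prop}

\begin{proof}
The set $T$ is closed, by a diagonal argument, and contains $1$ (take $E=\emptyset$). It is closed under products, because two escaping sequences can be thinned out so that their $n$-th sets are disjoint. A closed submonoid of a compact group is a subgroup. All $t\in T$ are positive and have $t_0=1$.

Consider the random twist $z\mapsto\psi_w(xz)$ at one place $w\in P$, with $x$ uniform. By Lemma \ref{sup}, a subsequence of its laws converges to a probability measure $\nu$ on $\{t:|t_z|\le1\text{ for all }z\}$. By \eqref{moments} and (L3),
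$$\int|t_z|^2\,d\nu\ge1,\qquad\int t_z\bar t_{z'}\,d\nu=0\qquad(z\ne z'\text{ in }\Gamma_0).$$
The first relation shows that the support of $\nu$ lies in $(S^1)^{\Gamma_0}$, and hence in $T$. The second then shows that distinct elements of $\Gamma_0$ give distinct characters of $T$. These characters separate points, so they generate $A$.

An element $y\in\Gamma$ lies in $U_w$ for almost all $w$. Replacing each $x_w$ by $x_wy$ shows that $(t_z)_z\mapsto(t_{yz})_z$ is an automorphism of $T$. So $A$ is a $\Z[\Gamma]$-module generated by the element $1\in\Gamma$, that is, a quotient ring of $\Z[\Gamma]$.
\end{proof}

\begin{se}\label{folner}
We will use the following fact. If $\rho$ is positive definite on an abelian group and $\rho(a)\le0$ for all $a\ne0$, then $\sum_{a\ne0}|\rho(a)|\le\rho(0)$. To see this, test positive definiteness on indicator functions of F{\o}lner sets of finitely generated subgroups.
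\end{se}

\begin{prop}\label{pd}
The constant $b$ is real, $b\ge1$, and $b\delta_0+\one_\Gamma$ is positive definite on $A$. If $f_v\ge0$ is a non-zero test function at one place and $\phi=\hat f_v/\hat f_v(0)$, then $b\delta_0+\phi\one_\Gamma$ is positive definite on $A$.
\end{prop}

\begin{proof}
For non-zero $f\ge0$, the function $t\mapsto\Phi(t,f)$ is non-negative on $T$, so its Fourier coefficients form a positive definite function. Dividing by $b\hat f(0)>0$, we see that
$$\delta_0+b^{-1}\frac{\hat f}{\hat f(0)}\one_\Gamma$$
is positive definite. By Lemma \ref{local}(iii) we may replace $\hat f(z)$ by $\hat f(hz)$. Let $h_u\to0$ at every place $u$, or at every place except $v$. In the limit, $\delta_0+b^{-1}\one_\Gamma$ and $\delta_0+b^{-1}\phi\one_\Gamma$ are positive definite.

The first function is Hermitian, so $b$ is real. The group $\Gamma$ is infinite, since $C^1$ is compact and the kernel of the norm on $H$ is not. Hence $b>0$ by \ref{folner}. Finally $b^{-1}\le1$, because a positive definite function is largest at $0$.
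\end{proof}

\section{Constructing the additive structure}

\begin{lem}\label{cliques}
Let $R$ be a commutative ring, $\Lambda\subseteq R^*$ an infinite subgroup, and $O$ a $\Lambda$-stable set with $\Lambda\cup\{0\}\subseteq O\subseteq R^*\cup\{0\}$. Suppose that $b\delta_0+\one_{O\setminus\{0\}}$ is positive definite on $R$. Then $O$ is the union of at most $b$ infinite additive subgroups $Q_i$, any two of which meet in $0$. They are permuted by $\Lambda$, and every infinite additive subgroup contained in $O$ lies in one of them.
\end{lem}

\begin{proof}
Call distinct $a,a'\in R$ \emph{adjacent} if $a-a'\in O$. There is a Hilbert space spanned by vectors $e_a$ such that $\langle e_a,e_{a'}\rangle$ is $b$ for $a=a'$, is $1$ for adjacent elements, and is $0$ otherwise. Translations and $\Lambda$ act on it unitarily.

By Bessel's inequality for $e_0$, a set of pairwise non-adjacent elements of $O\setminus\{0\}$ has at most $b^2$ members. By Ramsey's theorem, every infinite subset of $O$ therefore contains an infinite clique, that is, an infinite set of pairwise adjacent elements.

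It follows that every $a\ne0$ in $R$ has an infinite $\Lambda$-orbit. Otherwise its stabilizer would contain adjacent elements $y,y'$, and the unit $y-y'$ would kill $a$.

Let $a_1,a_2,\dots$ be a clique in $R$. The averages of the $e_{a_n}$ converge to a unit vector $u$ with $\langle u,e_{a_n}\rangle=1$. The vectors $e_{a_n}-u$ are orthogonal and bounded, so $e_{a_n}\to u$ weakly. Hence $\langle u,e_a\rangle\in\{0,1\}$ for all $a$. Taking a second limit, $\langle u,u'\rangle\in\{0,1\}$ for any two vectors obtained in this way. So these vectors form an orthonormal set, which is permuted by translations and by $\Lambda$.

Each $u$ is determined by the infinite set $Q(u)=\{a:\langle u,e_a\rangle=1\}$. By Bessel's inequality, at most $b$ of these sets contain $0$; call them $Q_1,\dots,Q_n$. Every infinite clique in $O$ lies in some $Q_i$. Thus the $\Lambda$-stable set $O\setminus\bigcup Q_i$ is finite, and hence empty.

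Project the $e_a$ onto the orthogonal complement of all the $u$. This shows that
$$\rho=b\delta_0+\one_{O\setminus\{0\}}-\sum_i\one_{Q_i}$$
is positive definite. Away from $0$ it takes non-positive integer values, so its support is finite by \ref{folner}. Being $\Lambda$-invariant, it vanishes away from $0$. So $Q_i\subseteq O$, and each non-zero element of $O$ lies in exactly one $Q_i$.

Finally, each translate $Q_i-a$ with $a\in Q_i$ is one of the $Q_j$. Since $Q_i$ is infinite, the group $B$ of translations preserving $Q_i$ is infinite. Both $Q_i$ and $Q_i-a$ contain $B$, so they are equal. Hence $Q_i$ is a subgroup.
\end{proof}

\begin{prop}\label{field}
There is a subfield $\bK\subseteq A$ such that $\bK^*$ has finite index in $\Gamma$. It contains every infinite additive subgroup of $A$ that lies in $\Gamma_0$ and contains $1$.
\end{prop}

\begin{proof}
Apply the lemma with $R=A$, $\Lambda=\Gamma$ and $O=\Gamma_0$. Let $\bK$ be the subgroup $Q_i$ that contains $1$. If $0\ne z\in\bK$, then $z\bK$ is one of the $Q_j$ and contains $z$, so $z\bK=\bK$. Thus $\bK$ is a field. The cosets of $\bK^*$ in $\Gamma$ are the sets $Q_j\setminus\{0\}$.
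\end{proof}

\section{From norms to absolute values}

Fix a place $v$. By Proposition \ref{pd}, for each $\phi$ considered there,
\begin{equation}\label{almost}
\phi+(b-1)\delta_0\quad\text{is positive definite on }\bK.
\end{equation}

\begin{prop}\label{absval}
A positive power of $\nm_v$ is an absolute value on $\bK$.
\end{prop}

\begin{proof}
By Artin's criterion, it suffices to show that $|1+x|_v$ is bounded for $|x|_v\le1$. Suppose that $|x_n|_v\le1$ and $|1+x_n|_v\to\infty$. Let $R$ be a non-principal ultrapower of $\bK$. For $y=(y_n)\in R$, let $|y|\in[0,\infty]$ be the ultralimit of $|y_n|_v$, and put $O=\{y:|y|<\infty\}$.

The set $O$ contains $\bK$ and is closed under multiplication. It contains $y$ or $1/y$ for each $y\ne0$. The element $x=(x_n)$ lies in $O$, while $1+x$ does not. In particular $x\notin\bK$.

Take $f_v$ depending only on the norm, so that $\phi=g^*(\nm_v)$ with $g^*(0)=1$ and $g^*(\infty)=0$. By \eqref{almost} and Lemma \ref{local}(iii), the function $g^*(r|y|)+(b-1)\delta_0(y)$ is positive definite on $R$ for every $r\in|H_v|$. Let $r\to0$. We find that Lemma \ref{cliques} applies to $O$, with $\Lambda=\bK^*$.

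The resulting subgroups $Q_1,\dots,Q_k$ are $\bK$-subspaces, since each line $\bK y\subseteq O$ lies in one of them. For non-zero $y,y'\in O$, write $y\sim y'$ if they lie in the same $Q_i$. This is equivalent to $\bK y+\bK y'\subseteq O$, so it is preserved under multiplication by non-zero elements of $O$.

Choose distinct $a_0,\dots,a_k\in\bK$, numbered so that all $(a_i+x)/(a_0+x)$ lie in $O$. Two of these ratios lie in the same $Q_j$. They span $(\bK+\bK x)y$, where $y=1/(a_0+x)$. Hence $1\sim y\sim xy$. Multiplying the first relation by $x$ gives $x\sim xy$. So $1\sim x$, and $1+x\in O$, a contradiction.
\end{proof}

\begin{se}\label{inequiv}
These absolute values are non-trivial and pairwise inequivalent. Indeed, let $v\neq v'$. Using a third place, any element of $H_v\times H_{v'}$ can be completed to an element of $H$ whose norm lies in a fixed compact interval. Such elements form a compact set modulo $\Gamma$. So the image of $\Gamma$ under $(\log\nm_v,\log\nm_{v'})$ spans $\R^2$, and the same holds for $\bK^*$.
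\end{se}

\begin{prop}\label{cont}
The map $\bK^*\to H_v$ extends to a continuous homomorphism $\iota_v\colon\bK_v^*\to H_v$. Each function $\phi$ in \eqref{almost} is itself positive definite on $\bK$.
\end{prop}

\begin{proof}
Realize \eqref{almost} as $\langle e_a,e_{a'}\rangle=\phi(a-a')+(b-1)\delta_0(a-a')$. Let $u,u'$ be weak limit points of $e_a$ as $a\to0$ through non-zero elements, in the $v$-adic topology. Since $\phi(a)\to1$ as $a\to0$, iterated limits give $\langle u,u'\rangle=\|u\|^2=\|u'\|^2=1$. So $u=u'$, and $e_a$ converges weakly. In particular $\phi(1+a)$ has a limit. By linearity, $\hat f_v(1+a)$ has a limit for every test function $f_v$.

By Lemma \ref{local}(iv), $\eta(1+a)$ then has a limit $\lambda$ for every unitary character $\eta$ of $H_v$. Multiplicativity gives $\lambda^2=\lambda$, so $\lambda=1$. As $1+a$ stays in a compact subset of $H_v$, it tends to $1$ there. Thus $\bK^*\to H_v$ is continuous, and it extends to the completion.

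Now $\phi$ is continuous on $\bK$. In a quadratic form for \eqref{almost}, replace each point by $n$ distinct nearby points, each with $1/n$ of the coefficient. As $n\to\infty$, the contribution of $\delta_0$ disappears.
\end{proof}

\section{Matching $L$-series and local factors: end of proof of Theorem \ref{main2}}

\begin{se}
We recall the theorem of Artin and Whaples (\cite{AW}, Theorems 2 and 3). Let a field carry a family of positive powers of non-trivial, pairwise inequivalent absolute values that satisfy the product formula. Assume that one of them is discrete with finite residue field. Then the field is a global field, the family represents all its places, and its members are a common power of the normalized absolute values.
\end{se}

\begin{proof}[Proof of \textup{(a)} and \textup{(b)}]
Let $v\notin S$. The absolute value is discrete; let $\mathcal O\subset\bK$ be its valuation ring and $\p$ the maximal ideal. The transform of $\one_{|x|=q_v}$ restricts to $q_v\one_\p-\one_{\mathcal O}$, which is positive definite by Proposition \ref{cont}. Testing it on $n$ elements of $\mathcal O$ that are distinct modulo $\p$ gives $q_vn-n^2\ge0$. So the residue field is finite. By \ref{inequiv} and the theorem just quoted, $\bK$ is a global field with the given set of places, and $\nm_v=\|\cdot\|_v^e$ on $\bK$ for some $e>0$.

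Next, a unitary character $\chi$ of $C$ with $\chi_v=1$ for almost all $v$ is trivial. Indeed, $L(\chi\nm^s)$ differs from $\zeta(s)$ in finitely many Euler factors, so it has a pole at $s=1$, and (L1) applies.

Each $\iota_v$ is proper and so has closed image. If it is not surjective, choose a unitary character $\eta_v\ne1$ of its cokernel. On $\Gamma$, this is a character of the finite group $\Gamma/\bK^*$. If two places gave the same character of $\Gamma$, then $\eta_v/\eta_{v'}$ would contradict the previous paragraph. So almost all $\iota_v$ are surjective. The map $\iota$ also has closed image, and a character of its cokernel has $\chi_v=1$ for almost all $v$. Hence $\iota$ is surjective.

It follows that $\zeta(s)=\zeta_\bK(es)$ up to finitely many Euler factors. Both $\zeta$ and $\zeta_\bK$ have abscissa of convergence $1$, so $e=1$. This proves (a). Statement (b) holds at every $v\notin S$ where $\iota_v$ is surjective.
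\end{proof}

\begin{lem}\label{tame}
Let $w\notin S$ with $\iota_w$ surjective, and let $U^1\subseteq U_w$ be tame of index $m$. Then $\iota_w$ maps the principal units into $U^1$. If $m>(q_w-1)/2$ and $|x|=q_w$, then $z\mapsto\psi_w(xz)$ is an additive character of the valuation ring $\mathcal O$ of $w$ in $\bK$.
\end{lem}

\begin{proof}
By \eqref{ball} and Proposition \ref{cont}, the function $z\mapsto\psi_w(xz)$ is positive definite. It equals $1$ on $\p$, so it is invariant under translation by $\p$. Thus $\psi_w(x(1+a))=\psi_w(x)$ for $a\in\p$ and all $x$ with $|x|=q_w$. Comparing Fourier coefficients in $x$ gives $1+a\in U^1$.

The residue field has $q_w$ elements, and its multiplicative group now surjects onto $U_w/U^1$. So $m$ divides $q_w-1$. If $m>(q_w-1)/2$, then $m=q_w-1$, and $\psi_w$ has mean square $1$ on $\{|x|=q_w\}$ by \eqref{moments}. By positive definiteness $|\psi_w|\le1$. So our function has modulus one on $\mathcal O$, and a positive definite function of modulus one is a character.
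\end{proof}

\begin{remark}[A formula for the addition]
By the lemma and the definition of $A$, elements of $\bK$ satisfy $z+z'=z''$ if and only if
$$\psi_w(xz)\psi_w(xz')=\psi_w(xz'')$$
for almost all $w\in P$ and all $x$ with $|x|=q_w$.
\end{remark}

\begin{proof}[Proof of \textup{(c)}]
Enlarge $S$ so that, outside $S$, the maps $\iota_v$ are surjective and Tate's factors are standard. For unitary $\eta$ put
$$r_v(\eta)=\frac{\gamma_v(\eta\nm^{1/2})}{\gamma((\eta\nm^{1/2})\circ\iota_v,\Psi_v)}.$$
This is continuous on the dual $\widehat H_v$. Comparing (L2) with the functional equation for $\bK$ gives
\begin{equation}\label{ratio}
\prod_vr_v(\chi_v)=1\qquad(\chi\in\widehat C).
\end{equation}
For $v\notin S$ we have $|r_v|=1$, and $r_v=1$ on unramified characters. Let $w\in P\setminus S$, and let $\eta$ be ramified and trivial on $U^1_w$. By Lemma \ref{tame} both factors have exponent $1$, so $r_w(\eta)$ depends only on $\eta|_{U_w}$.

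Take finite sets $S\subseteq\Sigma\subseteq E$, and put $H_\Sigma=\prod_{v\in\Sigma}H_v$. Let $U(E)$ be the product of the $U_w^1$ for $w\in P\setminus E$ and of the $U_v$ at all other places outside $\Sigma$. Let $\Xi(E)$ be the dual of $H/\Gamma U(E)$. By (L3), $H_\Sigma$ injects into this quotient. Hence $\Xi(E)$ has dense image in $\widehat H_\Sigma$.

Put $r=\prod_{v\in\Sigma}r_v$. Let $\chi\in\Xi(\Sigma)$, let $E$ contain its ramified places, and let $\chi'\in\Xi(E)$. Outside $\Sigma$ the two characters ramify at disjoint sets of auxiliary places. So \eqref{ratio} gives $r(\chi\chi')=r(\chi)r(\chi')$ and $|r(\chi)|=1$. By density, $r$ is a character of $\widehat H_\Sigma$.

As $\Sigma$ is arbitrary, $r_v(\eta)=r_v(1)\eta(a_v)$ for elements $a_v\in H_v$, with $a_v\in U_v$ outside $S$. By \eqref{ratio}, every character of $C$ is trivial on $a=(a_v)$. So $a\in\Gamma$, and (c) follows by analytic continuation.
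\end{proof}

\part{GALOIS GROUPS FROM FUNCTIONAL EQUATIONS}

\section{Hecke lifts}\label{lifts}

\begin{se}
Let $G$ be a profinite group with a countable family of closed subgroups $G_v$. A \emph{lift} consists of locally compact groups and homomorphisms
$$W_v\longrightarrow W\longrightarrow G,\qquad \nm\colon W\longrightarrow\R_{>0}.$$
We require that $W$ has dense image in $G$, that the image of $W_v$ is a dense subgroup of $G_v$, and that $\nm$ is proper and non-trivial on $W$ and on every $W_v$.

Let $X$ be a finite transitive continuous $G$-set. Let $C_X$ be the topological abelianization of the stabilizer in $W$ of a point of $X$. Conjugation identifies the groups for different points canonically. A \emph{place of $X$} is an index $v$ together with a $W_v$-orbit $w\subseteq X$. Its group $H_w$ is the abelianized stabilizer in $W_v$ of a point of $w$, with the norm induced by $\nm$. There are natural maps $H_w\to C_X$. We call $w$ \emph{split} if the orbit is a single point; then $H_w=W_v^{\ab}$.
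\end{se}

\begin{df}
A lift is a \emph{Hecke lift} if the following holds for every $X$.
\begin{enumerate}
\item[(i)] Almost all places of $X$ are discrete, and the maps $H_w\to C_X$ define a continuous surjection from the restricted product $H_X$, with discrete kernel $\Gamma_X$.
\item[(ii)] The pair $(H_X,\Gamma_X)$ is equipped with the structure of a Hecke system whose auxiliary places are split.
\item[(iii)] The local factor at a split place depends only on the index $v$.
\end{enumerate}
\end{df}

No relation between local factors is required at the other places.

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)} in Theorem \ref{main}]
Take for $W$ and $W_v$ the Weil groups of $\bK$ and $\bK_v$, with their usual maps and norms (\cite{TateNTB}, \S1). If $X$ corresponds to a finite subextension $\bL$ of $\Omega/\bK$, then the places of $X$ are those of $\bL$, and $(H_X,\Gamma_X)=(\A_\bL^*,\bL^*)$. Fix $\Psi$ for $\bK$, and apply \ref{classical} with the character $\Psi\circ\mathrm{Tr}_{\bL/\bK}$. Infinitely many places of $\bL$ have local degree one over $\bK$, and at these the local factor is that of $\bK_v$.
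\end{proof}

\section{From transfer maps to field extensions}

Fix a Hecke lift. For each $X$, Part 1 provides a ring $A_X$ and a global field $\bK_X\subseteq A_X$.

\begin{se}
A map $X'\to X$ of transitive $G$-sets gives inclusions of stabilizers of finite index. Hence there are transfer maps $C_X\to C_{X'}$, and $H_w\to H_{w'}$ for each place $w'$ over $w$. By the double coset formula for the transfer, the resulting map $e\colon H_X\to H_{X'}$ is compatible with $C_X\to C_{X'}$. So $e(\Gamma_X)\subseteq\Gamma_{X'}$. The maps $e$ are compatible with composition, and
\begin{equation}\label{degree}
|e(y)|_{w'}=|y|_w^{\#w'/\#w}.
\end{equation}
We put $e(0)=0$.
\end{se}

\begin{prop}\label{embed}
The map $e$ restricts to a field embedding $\bK_X\to\bK_{X'}$ of degree $\#X'/\#X$.
\end{prop}

\begin{proof}
Let $w'$ be an auxiliary place of $X'$, and $w$ its image. Both are split. So $H_w\to H_{w'}$ is the identity of $W_v^{\ab}$, the local factors agree, and the tame subgroup $U^1_{w'}$ defines the same function $\psi$ at both places.

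Let $y,z\in\bK_X$. For almost all $w'$, Lemma \ref{tame} applies to the system of $X$ at $w$. It gives
$$\psi_{w'}(x\,e(y+z))=\psi_{w'}(x\,e(y))\,\psi_{w'}(x\,e(z))\qquad(|x|=q_{w'}).$$
Taking products and limits, $t_{e(y+z)}=t_{e(y)}t_{e(z)}$ for every $t$ in the compact group attached to $X'$. In other words, $e(y+z)=e(y)+e(z)$ in $A_{X'}$.

So $e\colon\bK_X\to A_{X'}$ is a ring homomorphism. Its image is an infinite additive subgroup that lies in $\Gamma_{X'}\cup\{0\}$ and contains $1$. By Proposition \ref{field}, it lies in $\bK_{X'}$.

An extension of global fields is finite. The norms are the normalized absolute values, so \eqref{degree} says that $w'$ lies over $w$ with local degree $\#w'/\#w$. Summing over the places above $w$ gives the degree.
\end{proof}

\begin{proof}[Proof that \textup{(ii)} implies \textup{(i)} in Theorem \ref{main}]
Let $\bK$ be the field of the one-point set. Let $\Delta$ be a finite continuous quotient of $G$, and let $X=\Delta$, with $G$ acting on the left. By Proposition \ref{embed}, $[\bK_X:\bK]=\#\Delta$, and right translations give an action of $\Delta$ on $\bK_X$ over $\bK$.

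We show that this action is faithful. Suppose that a subgroup $Z$ of prime order $p$ acts trivially, and put $Y=X/Z$. Since the absolute values are inequivalent, $Z$ fixes every place of $X$. So each place $w$ of $Y$ has a single place $w'$ above it. The covering $X\to Y$ defines a homomorphism $C_Y\to Z$, which is therefore surjective on every $H_w$. By continuity it is trivial on $U_w$ for almost all $w$, and for those $q_{w'}=q_w^p$. But then the zeta function of $X$ converges at $s=1$, contrary to (L1).

Thus $\bK_X/\bK$ is Galois with group $\Delta$. The $W_v$-orbit of $1\in X$ is a place of $\bK_X$ over $v$, and its stabilizer under right translation is the image of $G_v$. These identifications are compatible as $\Delta$ varies. The direct limit $\Omega$ of the fields $\bK_X$ is therefore Galois over $\bK$ with group $G$, and $G_v$ is a decomposition group at $v$. The last sentence of Theorem \ref{main} is Theorem \ref{main2}(b).
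\end{proof}

\begin{cor}\label{overQ}
Let $\Delta$ be a finite group, with a subgroup $\Delta_p$ for each prime number $p$ and for $p=\infty$. These are the decomposition groups of a Galois extension of $\Q$ with group $\Delta$ if and only if $(\Delta,(\Delta_p))$ has a Hecke lift with $|W_p|=p^{\Z}$ and $|W_\infty|=\R_{>0}$.
\end{cor}

\begin{proof}
The Weil group of $\Q$ gives necessity. Conversely, in the field $\bK$ of Theorem \ref{main}, the place with index $p$ has residue characteristic $p$. So $\bK$ is a number field with one place over each prime. Some prime splits completely in $\bK$, so $\bK=\Q$.
\end{proof}

\section{Proof of Theorem \ref{main3}}

By assumption, $\iota$ identifies each $C_X$ with the idele class group of $\bK_X$. On $\bK_X^*$, the local transfer maps agree with the field embeddings of Proposition \ref{embed}. By continuity they agree on the completions. Hence conjugation on $N^{\ab}$ is the Galois action, and the transfers $C_X\to C_{X'}$ are the natural maps of idele class groups. In particular the transfers are injective.

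Put $\Delta=\Gal(\bL/\bK)$. By class field theory, $H^2(\Delta,\A_\bL^*/\bL^*)$ is cyclic of order $\#\Delta$. It is generated by the fundamental class $\alpha$, whose restriction to each subgroup is again the fundamental class (\cite{NSW}, Section 8.1). Write the class of $W/\overline{[N,N]}$ as $k\alpha$.

Suppose that a prime $p$ divides both $k$ and $\#\Delta$. Let $Z\subseteq\Delta$ have order $p$, with preimage $N_1\subseteq W$. The extension splits over $Z$, so a generator of $Z$ lifts to an element $g$ of order $p$ in $N_1/\overline{[N,N]}$. Its class in $N_1^{\ab}$ is non-trivial, while its transfer to $N^{\ab}$ is $g^p=1$. This contradicts injectivity. So $k$ is prime to $\#\Delta$. \qed

\section{Limits of the conditions on $L$-series}

\begin{remark}[Ramification is needed]
Take one prime of norm $6^n$ for each aperiodic necklace of length $n$ on six letters, and let $S$ consist of one more place $\infty$, of norm $6$. Let all $U_v$ be trivial, and let $\Gamma$ be the kernel of the norm. Then $C\cong\Z$ and $\zeta(s)=(1-6^{1-s})^{-1}$. Conditions (L1) and (L2) hold with $\gamma_\infty=\zeta(s)/\zeta(1-s)$, but no field has residue fields of order $6^n$. So (L3) cannot be omitted.
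\end{remark}

\begin{remark}[The finite index is needed]
Let $H_\infty=\R^*/\{\pm1\}$. Let $H_p=\Q_p^*/(1+p\Z_p)$ for $p\equiv1\bmod4$, and $H_p=\Q_p^*/\Z_p^*$ otherwise. Let $\Gamma$ be generated by $\Q^*$ and an element whose components are square roots of $-1$ at the primes $p\equiv1\bmod4$, and $1$ elsewhere. With Tate's factors this is a Hecke system. It has $\bK=\Q$ and $[\Gamma:\bK^*]=2$.
\end{remark}

\begin{remark}[Open cases]
The proof uses that root numbers are products of local constants, since this allows twists at different primes to be multiplied. We do not know whether the assumption can be removed, as Booker \cite{Booker} did for modular forms. Nor do we know whether the constant $1$ in (L3) can be lowered.

Finally, Theorem \ref{main2} uses all characters of $C$. For $\Q$, for imaginary quadratic fields and for function fields, one can choose $C$ so that these have finite order up to a power of the norm, as in \cite{CM}. For other number fields, characters of infinite order occur, and our theorem does not characterize the finite order $L$-series alone.
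\end{remark}

\end{document}
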